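\documentclass[11pt,onecolumn]{article}
\usepackage[left=3cm,top=2.5cm,right=3cm,bottom=2.5cm]{geometry}
\usepackage{times,amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{ass}{Assumption}[section]
\newcommand{\eps}{\varepsilon}
\newcommand{\M}{\mathcal{M}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\bO}{\mathcal{O}}
\newcommand{\ov}[1]{\overline{#1}}

\title{\vspace{-20pt}Moving Averages and Folded Manifolds of Limit Cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Torus canards arise where attracting and repelling limit cycles of a fast subsystem meet. Their theory rests on an averaging theorem of Vo, which reduces a system with two fast and $k$ slow variables near such a fold to a system with one fast variable and a folded critical manifold. We give a short proof in which the averaged variables are actual averages: we take the moving average of the solution over one period, three times in succession. This single formula is the whole near-identity transformation. Nothing is substituted into the equations to determine it, and the solution is needed only to first order. The proof works for every $k$, in the original time variable, and gives all coefficients explicitly. It also accounts for the drift of the phase along the cycle, which the original calculation omits. We recover the original coefficient formulas when this drift is absent, and show by example that they need correcting when it is present.

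\vspace{8pt}\noindent \textbf{Keywords}\qquad Torus canard, averaging, fold of limit cycles, moving average, normal form

\vspace{8pt}\noindent \textbf{AMS subject classifications}\quad 34C29, 34E17, 34C20, 34E15, 37G15
\end{abstract}

%------------------------------------------------------------
\section{Introduction}\label{sec:intro}
%------------------------------------------------------------

In bursting neurons and other biological oscillators, a rapid rhythm is controlled by quantities that change only gradually. The usual model is a slow/fast system
\begin{equation}\label{eq:main}
\dot x=f(x,y,\eps),\qquad \dot y=\eps g(x,y,\eps),
\end{equation}
with fast variables $x$, slow variables $y$, and a small parameter $\eps$. A torus canard drifts along a family of attracting limit cycles of the fast subsystem, passes the fold where that family ends, and continues for a long time along a repelling family. Such solutions were reported in a Purkinje cell model \cite{Kramer} and afterwards in several other neural models \cite{Burke}. Roberts, Rubin and Wechselberger \cite{Roberts} computed the averaged slow drift in a model with two slow variables, and related its torus canards to the canards of folded singularities \cite{SW}.

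The classical averaging theorem of Pontryagin and Rodygin \cite{PR} requires hyperbolic cycles, so it does not apply at the fold. The main theorem of Vo \cite[Theorems 2.1 and 8.2]{Vo} supplies an averaged system there. Its proof passes to a moving frame, posits near-identity transformations of the radial and slow variables, substitutes them, and solves a homological equation for each of six Taylor coefficients. The general tools for related problems also work order by order. They include periodic normal forms \cite{Iooss,KGDD,LBK} and the formal embedding of a fast-slow map in a flow \cite{JK}.

Our aim is to replace this construction by a formula. We define the new variables to be threefold moving averages of the old ones. Since a moving average commutes with $d/dt$, we only have to average the right-hand sides of the equations. One elementary rule (Lemma \ref{lem:rule}) does this: it deletes secular terms and replaces periodic terms by their means.

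There are two results. The first is the new proof of the averaging theorem, for any number of slow variables and with the same remainders as in \cite{Vo}. The second concerns the list of coefficients in \cite[Section 2.3]{Vo}, which was derived by identifying the phase on the cycle with time. We prove that this list is correct for the system so obtained, and also for \eqref{eq:main} after a rescaling of time. For \eqref{eq:main} itself the list is in general incorrect, and we give the missing terms. All references to \cite{Vo} are to the arXiv version of June 2016.

\begin{remark}
Several ingredients are borrowed. The moving frame is classical \cite{Hale}, and we use it with the same Floquet scaling as \cite{Vo}. A single moving average is the local average of Eckhaus \cite{Eckhaus,SVM}, used there for error estimates. The threefold average has a quadratic B-spline as its kernel, and Lemma \ref{lem:rule} is a form of the polynomial reproduction property of splines \cite{Schoenberg}. Averaged vector fields have been extracted from trajectories by kernels in \cite{ET} and by interpolation in \cite{GV}, and from secular expansions in \cite{CGO}. Our contribution is to use the iterated average as the exact normalizing transformation at a fold of cycles.
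\end{remark}

The paper is organized as follows. Section \ref{sec:averaging} states the theorem and lists its coefficients. Section \ref{sec:phase} compares these with the coefficients of \cite{Vo}. Section \ref{sec:proof} contains the proof, which does not depend on Section \ref{sec:phase}. We close with a discussion in Section \ref{sec:discussion}.

%------------------------------------------------------------
\section{Moving Averages Near a Fold of Limit Cycles}\label{sec:averaging}
%------------------------------------------------------------

We fix the assumptions and coordinates in Section \ref{subsec:setup}, state the theorem in Section \ref{subsec:theorem}, and give the coefficients in Section \ref{subsec:coeff}.

\subsection{Setup of the Averaging Problem}\label{subsec:setup}

Consider \eqref{eq:main} with $x\in\mathbb R^2$, $y\in\mathbb R^k$, $k\ge1$, and with $f$ and $g$ sufficiently smooth in $(x,y,\eps)$.

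\begin{ass}\label{ass:cycle}
The layer problem $\dot x=f(x,0,0)$ has a non-constant periodic solution $\Gamma$, with minimal period $T$.
\end{ass}

An overbar on a $T$-periodic function denotes its mean. We write $A(\theta)=D_xf(\Gamma(\theta),0,0)$, and a prime denotes $d/d\theta$.

\begin{ass}\label{ass:fold}
The non-trivial Floquet exponent of $\Gamma$ vanishes, that is, $\ov{\operatorname{tr}A}=0$.
\end{ass}

Under Assumptions 2.1--2.3 of \cite{Vo}, every cycle on the manifold of folds has these two properties after a translation of $y$. We need nothing else.

Let $v=\|\Gamma'\|>0$ be the speed, $p=\Gamma'/v$ the unit tangent, and $q=(p_2,-p_1)^T$ the unit normal. The tangential and normal components of $\Gamma''=A\Gamma'$, together with $p\cdot q=0$, give
\begin{equation}\label{eq:frame}
v'=(p\cdot Ap)\,v,\qquad p'=(q\cdot Ap)\,q,\qquad q'=-(q\cdot Ap)\,p .
\end{equation}
Hence $\lambda:=q\cdot Aq=\operatorname{tr}A-(\log v)'$ has mean zero, and
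\[ \Phi(\theta):=\exp\int_0^\theta\lambda \]
is $T$-periodic. Near $\Gamma$ we use the tubular coordinates $\theta\in\mathbb R/T\mathbb Z$ and $r\in\mathbb R$ defined by
\begin{equation}\label{eq:tube}
x=\Gamma(\theta)+r\,\Phi(\theta)\,q(\theta).
\end{equation}

\subsection{The Averaging Theorem}\label{subsec:theorem}

For a continuous function $F$ of $s\in[-3T/2,3T/2]$, put
\[ \M[F]:=\frac1{T^3}\int_{[-T/2,\,T/2]^3}F(s_1+s_2+s_3)\,ds_1\,ds_2\,ds_3 . \]
Along a solution of \eqref{eq:main} near the cycle, define
\begin{equation}\label{eq:Ru}
R(t):=\M[\,r(t+s)\,],\qquad u(t):=\M[\,y(t+s)\,].
\end{equation}
Since \eqref{eq:main} is autonomous, $R(t)$ and $u(t)$ depend only on $\eps$ and the state at time $t$. Thus \eqref{eq:Ru} defines functions on the phase space.

\begin{theorem}[\textbf{Averaging on Folded Manifolds of Limit Cycles}]\label{thm:main}
Under Assumptions \ref{ass:cycle} and \ref{ass:fold}, and for all small $\eps\ge0$, the functions $(\theta,R,u)$ are smooth coordinates on a fixed neighbourhood of $\Gamma\times\{0\}$. They are related to $(\theta,r,y)$ by the near-identity transformation
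\begin{equation}\label{eq:nit}
R=r-\alpha(\theta)\cdot y+\bO(\eps+r^2+|y|^2),\qquad u=y+\bO(\eps).
\end{equation}
In these coordinates, \eqref{eq:main} becomes $\dot\theta=1+\bO(\eps+|R|+|u|)$ together with
\begin{equation}\label{eq:averaged}
\begin{split}
\dot R&=\ov a\cdot u+\ov b\,R^2+\ov c\cdot Ru+\bO(\eps+|R|^3+|u|^2),\\
\dot u&=\eps\left(\ov g+\ov d\,R+\ov e\,u+\bO(\eps+R^2+|u|^2)\right).
\end{split}
\end{equation}
The remainders are uniform in $\theta$. The function $\alpha$ and the constant coefficients are given in Section \ref{subsec:coeff}.
\end{theorem}

The proof is in Section \ref{sec:proof}.

\begin{remark}
Since $R^2|u|\le|R|^3+|u|^3$ and $|Ru|\le R^2+|u|^2$, the remainders in \eqref{eq:averaged} are equivalent to those of \cite[Theorem 8.2]{Vo}. Theorem 2.1 of \cite{Vo} is the case $k=2$. Its display leaves the $u^2$ term out of the slow remainder, but the restatement in Theorem 8.2 includes it.
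\end{remark}

\subsection{Coefficients of the Averaged System \eqref{eq:averaged}}\label{subsec:coeff}

All derivatives of $f$ and $g$ below are evaluated at $(\Gamma(\theta),0,0)$. The normal component of $f$, and the function $g$, contribute the Taylor coefficients
\begin{align*}
a&=\Phi^{-1}(D_yf)^Tq, & b_0&=\tfrac12\Phi\;q\cdot D_x^2f(q,q), & (c_0)_j&=q\cdot(D_x\partial_{y_j}f)\,q,\\
g_0&=g(\Gamma,0,0), & d_0&=\Phi\,(D_xg)\,q, & e_0&=D_yg .
\end{align*}
The response of the phase velocity $\dot\theta$ to $r$ and $y$ is measured by
\[ \omega=v^{-1}\Phi\;p\cdot(A+A^T)q,\qquad \nu=v^{-1}(D_yf)^Tp . \]
For a $T$-periodic function $h$, let $\I[h]$ be the primitive of $h-\ov h$ that has mean zero, and set
\[ \alpha=\I[a],\qquad \Omega=\I[\omega],\qquad N=\I[\nu+\omega\alpha-\Omega\,\ov a\,]. \]
The coefficients in \eqref{eq:averaged} are $\ov g:=\ov{g_0}$, $\ov a$, and the means of
\begin{equation}\label{eq:coeff}
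\begin{aligned}
b&=b_0-\lambda\omega, &\qquad c&=c_0-\lambda\nu+2b\alpha+\Omega a',\\
d&=d_0+\Omega g_0', & e&=e_0+d_0\alpha^T+g_0'N^T .
\end{aligned}
\end{equation}
Here $b$ is a scalar, $a,c,d$ are $k$-vectors, and $e$ is a $k\times k$ matrix.

%------------------------------------------------------------
\section{Phase Drift \& The Averaged Coefficients}\label{sec:phase}
%------------------------------------------------------------

Let $\tilde\alpha$ and $\tilde\beta$ be the primitives of $a-\ov a$ and $b_0-\ov{b_0}$ that vanish at $\theta=0$. In our notation, \cite[Section 2.3]{Vo} has the same $\ov a$ and $\ov g$ as above, and takes $\ov b,\ov c,\ov d,\ov e$ to be the means of
\begin{equation}\label{eq:vo}
b_0,\qquad c_0+2b_0\tilde\alpha-2\tilde\beta\,\ov a,\qquad d_0,\qquad e_0+d_0\tilde\alpha^T,
\end{equation}
respectively. We recover this list in Section \ref{subsec:nodrift}, and show in Section \ref{subsec:example} that it does not hold in general.

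\subsection{Systems Without Phase Drift}\label{subsec:nodrift}

\begin{proposition}\label{prop:vo}
If $\omega\equiv0$ and $\nu\equiv0$, then an autonomous near-identity change of $R$ takes \eqref{eq:averaged} to a system of the same form with the coefficients \eqref{eq:vo}.
\end{proposition}

\begin{proof}
In this case $\Omega=0$, $N=0$ and $b=b_0$. Let $\alpha_*$ and $\beta_*$ be the means of $\tilde\alpha$ and $\tilde\beta$, so that $\tilde\alpha=\alpha+\alpha_*$. Put $R=\tilde R+\alpha_*\cdot u+\beta_*\tilde R^2$. Then $\dot R=(1+2\beta_*\tilde R)\,d\tilde R/dt+\bO(\eps)$. Modulo the remainders, the only effect on \eqref{eq:averaged} is to add $2\ov b\alpha_*-2\beta_*\ov a$ to $\ov c$, and $\ov d\,\alpha_*^T$ to $\ov e$. This turns the means of \eqref{eq:coeff} into those of \eqref{eq:vo}.
\end{proof}

The proposition applies in two general situations.
\begin{itemize}
\item The calculation in \cite[Section 8]{Vo} puts $\theta=t$ in \eqref{eq:tube} and keeps only the normal component of the fast equation. This amounts to replacing $\dot\theta$ by $1$ in both equations of \eqref{eq:exact} below. The resulting system has the form \eqref{eq:polar} with $\omega=\nu=0$, and Steps 2 and 3 of our proof use only that form. We therefore obtain the conclusion of that calculation, with its coefficients.
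\item For any system satisfying our assumptions, divide $f$ and $g$ by $\dot\theta$, which is positive near the cycle and equals $1$ on it. This preserves the orbits and both assumptions, and makes $\dot\theta\equiv1$. So \eqref{eq:vo} is always valid when it is evaluated on the rescaled vector field.
\end{itemize}

\subsection{A Representative Example}\label{subsec:example}

Near the unit circle write $x=(1+\xi)(\cos\theta,\sin\theta)$ with $\xi=r\exp(\sin\theta)$, and consider
\begin{equation}\label{eq:example}
\dot\theta=1+4r\cos\theta,\qquad \dot r=y_1-r^2,\qquad \dot y=\eps g,
\end{equation}
with any smooth $g$. The layer problem has an attracting cycle $r=\sqrt{y_1}$ and a repelling cycle $r=-\sqrt{y_1}$. They meet in a non-degenerate fold at $y_1=0$. The normal component of the vector field is
\[ \dot\xi=\xi\cos\theta+y_1\exp(\sin\theta)+(4\cos^2\theta-1)\exp(-\sin\theta)\,\xi^2 . \]
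Hence $\lambda=\cos\theta$ and $\Phi=\exp(\sin\theta)$, so $(\theta,r)$ are the coordinates \eqref{eq:tube}. Moreover,
\[ a=(1,0,\dots,0)^T,\qquad b_0=4\cos^2\theta-1,\qquad \omega=4\cos\theta . \]
Formula \eqref{eq:coeff} gives $\ov b=-1$, in agreement with \eqref{eq:example}, whereas \eqref{eq:vo} gives $\ov b=+1$.

The second value cannot be reached by another choice of coordinates. Suppose \eqref{eq:averaged} held with $\ov a=(1,0,\dots,0)^T$ and $\ov b=1$, for some smooth $R$ vanishing on $\Gamma\times\{0\}$ at $\eps=0$, and some $u=y+\bO(\eps)$. Take $\eps=0$ and $y=(\eta,0,\dots,0)$, with $\eta>0$ small. On the closed orbit $r=\sqrt\eta$ we would have $R=\bO(\sqrt\eta)$, and hence
\[ \dot R=\eta+R^2+\bO(\eta^{3/2})>0 . \]
This is impossible on a closed orbit.

%------------------------------------------------------------
\section{Proof of the Averaging Theorem}\label{sec:proof}
%------------------------------------------------------------

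We begin with the rule for computing $\M$.

\begin{lemma}\label{lem:rule}
If $h$ is continuous and $T$-periodic, and $P$ is a polynomial of degree at most two, then $\M[Ph]=\ov h\,\M[P]$. In particular,
\[ \M[h]=\ov h,\qquad \M[s\,h]=0,\qquad\text{and}\qquad \M[Ph']=0\ \text{ for } h\in C^1 . \]
\end{lemma}

\begin{proof}
Each monomial of $P(s_1+s_2+s_3)$ omits at least one of the three variables. Averaging first over that variable replaces $h(s_1+s_2+s_3)$ by $\ov h$. The special cases follow from $\M[1]=1$, $\M[s]=0$ and $\ov{h'}=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{Step 1: the equations near the cycle.} Differentiate \eqref{eq:tube} using \eqref{eq:frame}, and take the components along $p$ and $q$. With $f=f(x,y,\eps)$, this gives
\begin{equation}\label{eq:exact}
\dot\theta=\frac{p\cdot f}{v-r\Phi\;q\cdot Ap},\qquad \dot r=\Phi^{-1}q\cdot f-\lambda r\dot\theta .
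\end{equation}
Expand in $(r,y,\eps)$. The two terms $\lambda r$ in the second equation cancel, and we obtain
\begin{equation}\label{eq:polar}
\begin{split}
\dot\theta&=1+\omega r+\nu\cdot y+\bO(\eps+r^2+|y|^2),\\
\dot r&=a\cdot y+b\,r^2+(c_0-\lambda\nu)\cdot ry+\bO(\eps+|r|^3+|y|^2),\\
\dot y&=\eps\left(g_0+d_0r+e_0y+\bO(\eps+r^2+|y|^2)\right),
\end{split}
\end{equation}
where the coefficients are evaluated at $\theta$.

\medskip
\emph{Step 2: the solution to first order.} Fix $\eps$ and an initial point such that $\delta:=\eps+|r(0)|+|y(0)|$ is small. Write $R=R(0)$, $u=u(0)$ and $\tau=\theta(0)+s$. By \eqref{eq:polar} and Gronwall's inequality, the solution exists for $|s|\le3T/2$, and there $r(s)$, $y(s)$ and $\theta(s)-\tau$ are $\bO(\delta)$. Hence so are $R$ and $u$. Since $\dot y=\bO(\eps)$,
\begin{equation}\label{eq:y}
y(s)=u+\bO(\eps).
\end{equation}
We abbreviate
\[ \bO_2=\bO(\eps+\delta^2),\qquad \bO_3=\bO(\eps+\delta^3+|u|^2), \]
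and note that $\delta\,\bO_2=\bO_3$. The three remainders in \eqref{eq:polar} are $\bO_2$, $\bO_3$ and $\bO_2$. All estimates are uniform in $s$ and $\theta(0)$, and in the rest of this step periodic functions are evaluated at $\tau$.

The radial equation reads $\dot r=a\cdot u+\bO_2$. Integrating it gives
\begin{equation}\label{eq:r}
r(s)=R+(\alpha+s\,\ov a)\cdot u+\bO_2 .
\end{equation}
The constant of integration is $R$ up to $\bO_2$, because $\M[r]=R$ and $\M[\alpha+s\,\ov a]=0$.

The phase equation now reads $\dot\theta-1=\omega R+(\nu+\omega\alpha+s\,\omega\,\ov a)\cdot u+\bO_2$. By the definitions of $\Omega$ and $N$, the explicit terms on the right differ from the $s$-derivative of $\Omega R+(N+s\,\Omega\,\ov a)\cdot u$ by an affine function of $s$. Therefore
\begin{equation}\label{eq:theta}
\theta(s)-\tau=\Omega R+(N+s\,\Omega\,\ov a)\cdot u+Q(s)+\bO_2,
\end{equation}
where $Q$ is a polynomial of degree at most two whose coefficients do not depend on $s$.

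At $s=0$, equations \eqref{eq:y} and \eqref{eq:r} give \eqref{eq:nit}. The map $(r,y)\mapsto(R,u)$ is smooth, and depends smoothly on $(\theta,\eps)$, because the flow is smooth. By \eqref{eq:nit}, at $\eps=0$ it fixes the origin, and its Jacobian there is triangular with unit diagonal. The inverse function theorem and compactness of the circle show that $(\theta,R,u)$ are coordinates on a fixed neighbourhood of $\Gamma\times\{0\}$. Equation \eqref{eq:nit} also gives $\delta=\bO(\eps+|R|+|u|)$. This proves the estimate for $\dot\theta$, and bounds $\bO_3$ and $\bO_2$ by the two remainders in \eqref{eq:averaged}.

\medskip
\emph{Step 3: averaging.} Let $h$ be a smooth $T$-periodic function. Then
\[ h(\theta(s))=h(\tau)+h'(\tau)\,(\theta(s)-\tau)+\bO(\delta^2), \]
and \eqref{eq:r} gives $r(s)^2=R^2+2R\,(\alpha(\tau)+s\,\ov a)\cdot u+\bO_3$. We insert \eqref{eq:r} and \eqref{eq:theta} and apply Lemma \ref{lem:rule}. The term $Qh'$ disappears, as does every term of the form $s$ times a periodic function. What remains is
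\begin{equation}\label{eq:three}
\begin{split}
\M[h(\theta)]&=\ov h+\ov{h'\Omega}\,R+\ov{h'N}\cdot u+\bO_2,\\
\M[h(\theta)\,r]&=\ov h\,R+\ov{h\alpha}\cdot u+\bO_2,\\
\M[h(\theta)\,r^2]&=\ov h\,R^2+2\,\ov{h\alpha}\cdot Ru+\bO_3 .
\end{split}
\end{equation}
Differentiating \eqref{eq:Ru} under the integral sign gives $\dot R=\M[\dot r]$ and $\dot u=\M[\dot y]$. In \eqref{eq:polar} we replace $y$ by $u$ using \eqref{eq:y}, and apply \eqref{eq:three} to each component of each coefficient. The result is
\begin{align*}
\dot R&=\ov a\cdot u+\ov b\,R^2+\ov{(\Omega a'+2b\alpha+c_0-\lambda\nu)}\cdot Ru+\bO_3,\\
\dot u&=\eps\left(\ov{g_0}+\ov{(\Omega g_0'+d_0)}\,R+\ov{(g_0'N^T+d_0\alpha^T+e_0)}\,u+\bO_2\right).
\end{align*}
Since the initial point was arbitrary, this is \eqref{eq:averaged} with the coefficients \eqref{eq:coeff}.
\end{proof}

\begin{remark}
At a fold, $r$ can grow linearly in $s$, and the phase shift can then grow quadratically. This is the reason for averaging three times.
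\end{remark}

%------------------------------------------------------------
\section{Discussion}\label{sec:discussion}
%------------------------------------------------------------

\subsection{Summary of Main Results}

Near a fold of limit cycles, the threefold moving averages of the radial and slow variables complete the phase to a coordinate system, and they satisfy the averaged equations \eqref{eq:averaged}. The averaged variables can thus be read off directly from a trajectory. The coefficients are given by \eqref{eq:coeff}, and they reduce to those of \cite{Vo} when the phase does not drift.

\subsection{Relation to Prior Proofs}

Step 1 uses the same frame as \cite{Vo}, but retains the tangential equation. The periodicity of $\Phi$, obtained in \cite[Lemma 8.1]{Vo} from the adjugate matrix and the Cayley--Hamilton theorem, follows here from the identity $\operatorname{tr}A=p\cdot Ap+q\cdot Aq$.

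The main simplification is in Steps 2 and 3. There is no ansatz to substitute and invert, and the radial and slow equations are treated by the same operation. The quadratic terms of the radial transformation and the $\bO(\eps)$ correction to the slow variables, which account for five of the six homological equations in \cite{Vo}, are never computed. Only the three primitives $\alpha$, $\Omega$ and $N$ appear, and they come from integrating the linearized equations. Two of them, along with equation \eqref{eq:theta}, serve only to handle the phase drift.

Periodic normal form theory also carries a phase equation, and its quadratic coefficient at a fold \cite{KGDD} takes the phase into account. That theory applies in any dimension and to any order, but it constructs its transformations recursively. Our argument uses none of its results.

\subsection{Open Problems}

The criterion $\ov a\cdot\ov g=0$ for a toral folded singularity \cite[Definition 3.1]{Vo} is unaffected by phase drift. The classification of such a singularity involves the other coefficients and may be affected. We have not recomputed the numerical examples of \cite{Vo} using \eqref{eq:coeff}.

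The remainders in \eqref{eq:averaged} depend on the phase, as they do in \cite{Vo}. Passing from canards of the truncated system to canards of \eqref{eq:main} therefore requires further estimates over long times. Those of \cite[Theorem 8.3]{Vo} form a separate statement, which we neither use nor reprove. It would be interesting to know whether longer iterated averages give a comparably short route to such estimates, or to a version of the theorem with more than two fast variables.

\end{document}
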